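\documentclass[11pt]{article}
\usepackage{amsmath, amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{conjecture}{\bf Conjecture}
\newcommand{\ii}{\mathrm{i}}

\title{Elementary Proofs of Two Conjectures of Su and Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of two results on the numbers $C_j=\binom{n+ja}{k+jb}$, $n\geq k\geq 0$, which were conjectured by Su and Wang (2008) and first proved by Yu (2009).  If $b>a>0$ and $k<b$, then every zero of $\sum_j C_jx^j$ is real.  If $a>b>0$, then $C_j$ is log-concave up to some index and log-convex from there on.  The first result follows from Pascal's rule and the convexity of a sector in the plane.  The second follows from pairing, in increasing order, the linear factors above and below the line in $C_{j+1}/C_j$.
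\end{abstract}

\section{Introduction}
A sequence $u_0,u_1,\ldots$ of positive numbers is {\it log-concave} if the ratios $u_{j+1}/u_j$ are nonincreasing, and {\it log-convex} if they are nondecreasing.  A finite sequence, extended by zeros in both directions, is a {\it P\'{o}lya frequency} (PF) sequence if the matrix $(u_{j-i})_{i,j\geq 0}$ has no negative minor.

Fix integers $n\geq k\geq 0$ and $a,b>0$, and consider the entries
$$C_j=\binom{n+ja}{k+jb},\quad j=0,1,\ldots,$$
along a line in Pascal's triangle, an entry outside the triangle being zero.  Su and Wang \cite{SW} proved that they are log-concave when $b>a$ and eventually log-convex when $a>b$.  They proposed a sharper statement in each case.

\begin{conjecture}[\cite{SW}, Conjecture 2, as formulated in \cite{Y}]
\label{real}
If $b>a$ and $k<b$, then every zero of $\sum_{j\geq 0}C_jx^j$ is real.
\end{conjecture}

\begin{conjecture}[\cite{SW}, Conjecture 3]
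\label{turn}
If $a>b$, then for some integer $m\geq 0$ the sequence $C_0,\ldots,C_{m+1}$ is log-concave and the sequence $C_m,C_{m+1},\ldots$ is log-convex.
\end{conjecture}

The condition $k<b$ cannot be dropped from Conjecture \ref{real}, since $(n,k,a,b)=(5,3,1,2)$ gives $10+6x+x^2$.

Both conjectures are theorems of Yu \cite{Y}.  For the first, Yu builds a planar network, obtains the PF property from the Lindstr\"{o}m--Gessel--Viennot lemma, and then applies the theorem of Aissen, Schoenberg and Whitney \cite{ASW} that a finite PF sequence has a real-rooted generating polynomial.  Cui and Zhu \cite{CZ} have extended this approach to weighted lattice paths.  For the second, Yu interpolates $C_j$ by gamma functions, writes the second derivative of the logarithm as a Laplace transform, studies the integrand through a series of exponential inequalities, and concludes by the variation-diminishing property and Watson's lemma.  Mao and Shi \cite{MS} give a recent account of these results and of later developments.

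The proofs below need none of these tools, and quote no result from the papers just mentioned.  Conjecture \ref{real} is proved in Section 2 by an induction whose step is one chain of inequalities, (\ref{chain}).  Conjecture \ref{turn} is proved in Section 3 by exhibiting a finite sum, (\ref{H}), in which every term is monotone.  The same sum yields Yu's criterion for log-convexity of the whole sequence.

\begin{theorem}[\cite{Y}, Theorem 1]
\label{convex}
If $a>b$ and $k\leq (n+1)b/a\leq k+1$, then $C_0,C_1,\ldots$ is log-convex.
\end{theorem}

Both arguments build on earlier ideas.  Ordering polynomials by their arguments at a point of the upper half-plane, as in Section 2, is a pointwise form of the method of interlacing sequences (see Fisk \cite{F} and Br\"{a}nd\'{e}n \cite{B}).  Ahlberg and Alexandersson \cite{AA} apply that method to tiling polynomials whose coefficients lie on lines with $b=a+1$.  Section 3 is closest to the work of Su and Wang themselves.  They compare the same sorted fractions by means of mediants when $n=k=0$ (\cite{SW}, Proposition 1), and they differentiate the ratio of consecutive terms of $\binom{n+2j}{j}$ (\cite{SW}, Proposition 2).  What makes the general case accessible is Lemma \ref{cross} below.  The final step, a multiplication that turns a single sign change into monotonicity, is a classical device from proofs of Descartes' rule of signs (see \cite{PS}, Part V).

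\section{Proof of Conjecture \ref{real}}
We start with a familiar fact of plane geometry.  An {\it argument} of a complex number $w$ is any real $\phi$ with $w=|w|e^{\ii\phi}$.  In particular, every real number is an argument of $0$.

\begin{lemma}
\label{sector}
Let $I$ be a closed interval of length less than $\pi$.  If finitely many complex numbers, not all zero, each have an argument in $I$, then their sum is nonzero and has an argument in $I$.
\end{lemma}
\noindent{\bf Proof.} After a rotation, $I=[-\delta,\delta]$ with $0\leq\delta<\pi/2$.  The nonzero numbers with an argument in $I$ then form the set $\{u+\ii v:\ u>0,\ |v|\leq u\tan\delta\}$, which is closed under addition. \qed

\medskip
Put $c=b-a\geq 1$, and fix a nonzero complex number $z$ with an argument $\theta\in(0,\pi)$.  Nonreal zeros of a real polynomial come in conjugate pairs, so it suffices to show that $\sum_jC_jz^j\neq 0$.

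Let $B(p,q)=\binom{p+q}{p}$ for integers $p,q\geq 0$, and let $B(p,q)=0$ if $p<0$ or $q<0$.  Define
$$P(p,q)=\sum_{j\geq 0}B(p+jb,\,q-jc)\,z^j,\qquad -1\leq p<b,\quad q\geq 0.$$
Pascal's rule $B(p,q)=B(p-1,q)+B(p,q-1)$ holds at every $(p,q)\neq(0,0)$.  Applying it to each term gives
\begin{equation}
\label{pascal}
P(p,q)=P(p-1,q)+P(p,q-1),\qquad 0\leq p<b,\quad q\geq 1.
\end{equation}
When $p=-1$ the term $j=0$ vanishes, and a shift of $j$ gives
\begin{equation}
\label{wrap}
P(-1,q)=zP(b-1,q-c),\qquad q\geq c.
\end{equation}

\begin{lemma}
\label{arg}
We have $P(p,q)\neq 0$ for $0\leq p<b$ and $q\geq 0$.  Moreover, arguments $\phi(p,q)$ of all the numbers $P(p,q)$ can be chosen so that $\phi$ is nonincreasing in $p$ and nondecreasing in $q$.
\end{lemma}
\noindent{\bf Proof.} We treat the entries in order of increasing $q$ and, for each $q$, of increasing $p$.  If $q<c$, then $P(p,q)=B(p,q)$, which is zero for $p=-1$ and positive otherwise.  Here we take $\phi(p,q)=0$.

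Let $q\geq c$.  By (\ref{wrap}) we may take $\phi(-1,q)=\theta+\phi(b-1,q-c)$.  This is at least $\phi(-1,q-1)$, which equals $0$ if $q=c$ and $\theta+\phi(b-1,q-c-1)$ if $q>c$.  For $p\geq 0$, the monotonicity of the values already chosen gives
\begin{equation}
\label{chain}
\begin{split}
\phi(p,q-1)&\leq\phi(p-1,q-1)\leq\phi(p-1,q)\\
&\leq\phi(-1,q)=\theta+\phi(b-1,q-c)\leq\theta+\phi(p,q-1).
\end{split}
\end{equation}
Thus $I=[\phi(p,q-1),\,\phi(p-1,q)]$ is an interval of length at most $\theta<\pi$.  Since $P(p,q-1)\neq 0$, Lemma \ref{sector} and (\ref{pascal}) show that $P(p,q)$ is nonzero and has an argument $\phi(p,q)\in I$.  This choice preserves monotonicity in both variables. \qed

\medskip
As $0\leq k<b$, we obtain $\sum_jC_jz^j=P(k,n-k)\neq 0$, and Conjecture \ref{real} is proved.  Table \ref{example} illustrates the induction.

\begin{table}[ht]
$$\begin{array}{c|ccc}
 & p=-1 & p=0 & p=1\\ \hline
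q=0 & 0 & 1 & 1\\
q=1 & \ii & 1+\ii & 2+\ii\\
q=2 & -1+2\ii & 3\ii & 2+4\ii\\
q=3 & -4+2\ii & -4+5\ii & -2+9\ii
\end{array}$$
\caption{The numbers $P(p,q)$ for $(a,b)=(1,2)$ and $z=\ii$.  They turn clockwise along a row and counterclockwise down a column.  The last entry is $4+10z+6z^2+z^3$, the case $(n,k)=(4,1)$.}
\label{example}
\end{table}

The PF property follows at once.  The polynomial factors as $C_0\prod_s(1+\rho_sx)$ with all $\rho_s>0$, so $(C_{j-i})$ is a product of nonnegative upper bidiagonal matrices.  A minor of such a factor is zero or a product of entries, and the Cauchy--Binet formula shows that $(C_{j-i})$ has no negative minor.  (Yu's network also tells us what these minors count, which the present argument does not.)

\medskip
\noindent{\bf Remark.}  Define the Delannoy numbers by $D(0,0)=1$, by $D(p,q)=0$ if $p<0$ or $q<0$, and by
$$D(p,q)=D(p-1,q)+D(p-1,q-1)+D(p,q-1),\quad (p,q)\neq(0,0).$$
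Yu's companion result for these numbers has the same proof.

\begin{theorem}[\cite{Y}, Theorem 2]
If $b>a$ and $k<b$, then every zero of $\sum_{j\geq 0}D(k+jb,\,n-k-j(b-a))\,x^j$ is real.
\end{theorem}

To see this, replace $B$ by $D$ in the definition of $P$.  The only change is a third term $P(p-1,q-1)$ on the right of (\ref{pascal}), and by (\ref{chain}) this term also has an argument in $I$.

\section{Proof of Conjecture \ref{turn}}
Now let $a>b$, and put $d=a-b$ and $l=n-k$.  Set $\alpha_i=(n+i)/a$ for $1\leq i\leq a$, and merge the two progressions
$$\frac{k+1}{b},\ldots,\frac{k+b}{b}\qquad\mbox{and}\qquad\frac{l+1}{d},\ldots,\frac{l+d}{d}$$
into one list $\beta_1\leq\cdots\leq\beta_a$, keeping repetitions.  Cancelling factorials shows that $C_{j+1}/C_j=R(j)$, where
$$R(x)=\frac{a^a}{b^bd^d}\prod_{i=1}^a\frac{x+\alpha_i}{x+\beta_i},\quad x\geq 0.$$
Summing the three progressions, we also find
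\begin{equation}
\label{half}
\sum_{i=1}^a(\beta_i-\alpha_i)=\Big(k+\frac{b+1}{2}\Big)+\Big(l+\frac{d+1}{2}\Big)-\Big(n+\frac{a+1}{2}\Big)=\frac12.
\end{equation}
The main point is that the negative terms of this sum come first.

\begin{lemma}
\label{cross}
If $\beta_i<\alpha_i$, then $\beta_h<\alpha_h$ for all $h\leq i$.
\end{lemma}
\noindent{\bf Proof.} The list $\beta_1,\ldots,\beta_i$ consists of the first $s$ terms of the first progression and the first $t$ terms of the second, where $s+t=i$.  If $s$ and $t$ were both positive, we would have
$$a\alpha_i=(k+s)+(l+t)\leq b\beta_i+d\beta_i=a\beta_i,$$
contrary to the hypothesis.  So $\beta_1,\ldots,\beta_i$ all come from one progression.  Its step, $1/b$ or $1/d$, exceeds $1/a$, and hence $\beta_h-\alpha_h\leq\beta_i-\alpha_i<0$ for $h\leq i$. \qed

\medskip
By (\ref{half}) there is a least index $r$ with $\beta_r\geq\alpha_r$.  Put $\tau=\alpha_r$.  The choice of $r$ and Lemma \ref{cross} give
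$$\beta_i<\alpha_i<\tau\quad(i<r),\qquad\qquad\tau\leq\alpha_i\leq\beta_i\quad(i\geq r).$$
Consider
\begin{equation}
\label{H}
H(x)=(x+\tau)^2\,\frac{R'(x)}{R(x)}=\sum_{i=1}^a(\beta_i-\alpha_i)\cdot\frac{x+\tau}{x+\alpha_i}\cdot\frac{x+\tau}{x+\beta_i},\quad x\geq 0.
\end{equation}
For $i<r$, the $i$th term is a negative constant times two positive decreasing functions.  For $i\geq r$, it is a nonnegative constant times two positive nondecreasing functions.  Therefore $H$ is nondecreasing, and by (\ref{half}) it tends to $1/2$ as $x\to\infty$.

Since $R'$ has the sign of $H$, there is a finite $x_0\geq 0$ such that $R$ is nonincreasing on $[0,x_0]$ and nondecreasing on $[x_0,\infty)$.  Choose $m\in\{\lfloor x_0\rfloor,\lceil x_0\rceil\}$ so as to minimize $R(m)$.  Then
$$R(0)\geq\cdots\geq R(m)\leq R(m+1)\leq\cdots,$$
which is Conjecture \ref{turn}.

The hypothesis of Theorem \ref{convex} says that $(k+1)/b$ and $(l+1)/d$ are both at least $(n+1)/a$, that is, $r=1$.  In that case every term of (\ref{H}) is nonnegative and $R$ is nondecreasing on $[0,\infty)$.  This proves Theorem \ref{convex}.

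\medskip
\noindent{\bf Remark.}  Yu's proof also covers real parameters $n\geq k\geq 0$ and $a>b>0$.  It shows that
$$g(x)=\log\frac{\Gamma(n+ax+1)}{\Gamma(k+bx+1)\,\Gamma(l+dx+1)},\quad x\geq 0,$$
is concave up to some point and convex afterwards.  To recover this as well, continue all three progressions indefinitely.  Lemma \ref{cross} and its proof are unchanged.  For large $i$, the numbers $s$ and $t$ defined there are both positive, and one of $(k+s)/b$ and $(l+t)/d$ equals $\beta_i$ while the other is at most $\beta_{i-1}$.  Hence $a(\beta_i-\alpha_i)\geq\min(b,d)(\beta_i-\beta_{i-1})$ for large $i$, and so $\sum_i(\beta_i-\alpha_i)=+\infty$.  Define $r$ and $\tau$ as before.  The standard series $(\log\Gamma)''(y+1)=\sum_{i\geq 1}(y+i)^{-2}$ gives $g''(x)=\sum_{i\geq 1}[(x+\alpha_i)^{-2}-(x+\beta_i)^{-2}]$, that is,
$$(x+\tau)^3g''(x)=2\sum_{i\geq 1}\int_{\alpha_i}^{\beta_i}\Big(\frac{x+\tau}{x+y}\Big)^3\,dy.$$
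As in (\ref{H}), the $i$th integral is nondecreasing in $x$, with limit $\beta_i-\alpha_i$.  The sum is therefore nondecreasing, and it tends to $+\infty$ by monotone convergence, which proves the assertion.  Under the hypothesis of Theorem \ref{convex} every integral is nonnegative, and $g$ is convex throughout.

\end{document}
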